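\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\epf}{\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}
\newcommand{\pf}{\noindent{\em Proof:} }
\newcommand{\ns}{\mathfrak{ns}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Fusion rules and fusion rings for the Neveu--Schwarz algebra at every central charge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The even and odd fusion rules among all irreducible lowest weight modules of the $N=1$ Neveu--Schwarz algebra are determined at every central charge. This classifies the triples of multiplicity $2$. For $c=\frac{15}{2}-3(t+t^{-1})$ with $t$ rational, we also compute the fusion ring of the degenerate modules and split the tensor product of two irreducible ones into indecomposable summands. At $t=1$ the ring is Milas's $\mathfrak{osp}(1|2)$ ring.
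\end{abstract}

\section{Introduction}

Milas \cite{M1} (see also \cite{M2}) computed the even and odd fusion rules among the degenerate Neveu--Schwarz modules $L(\frac32,\frac{m^2}{2})$, $m\in\mathbb N$, and identified the resulting ring with the Grothendieck ring of $\mathfrak{osp}(1|2)$. He asked which triples of irreducible modules have fusion coefficient $2$. We remove the restrictions on the central charge and on the weights, and answer this question.

Write $c=\frac{15}{2}-3(t+t^{-1})$. The minimal models were treated by Iohara and Koga \cite{IK1}. For odd integers $t\ge3$ some fusion rules are in \cite{AM}, and the triplet extension is studied in \cite{N}. Conjectural rules for Kac modules are in \cite{CRR}. The closest work is that of Creutzig, McRae, Orosz Hunziker and Yang \cite{CMOY}. They construct a braided tensor category of degenerate modules for every $c$, compute its products for $t\notin\mathbb Q$ and $t=1$, and leave the other rational $t$ open. For Virasoro counterparts see \cite{MY,MS}.

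Theorems \ref{criterion} and \ref{rules} give the fusion rules for all $c,h_1,h_2,h_3\in\mathbb C$, and Corollary \ref{two} lists the triples of multiplicity $2$. For rational $t=p/q$, normalized as in Section 2, the degenerate irreducible modules outside the minimal models carry labels $(a,b,n)$. We prove (Theorems \ref{ring} and \ref{split}) that
$$\LL_{a,b,n}\boxtimes\LL_{a',b',n'}\ \cong\
\bigoplus_{i=|a-a'|+1}^{\min(a+a'-1,\,q)}\ \
\bigoplus_{j=|b-b'|+1}^{\min(b+b'-1,\,|p|)}\ \
\bigoplus_{k=|n-n'|}^{n+n'} Q_{i,j,k},$$
with all sums in steps of $2$, where $Q_{i,j,k}$ is indecomposable with top $\LL_{i,j,k}$. We find all composition factors of the product.

There are two tools. One is the projection formula for singular vectors, used as in \cite{FF,BSA,IK1,M1}. The other is the multiplicativity of the asymptotic dimension (Theorem \ref{rank}), which we obtain by interpreting this dimension as a rank over an Ore domain.

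We also show that the category is rigid modulo the minimal model modules (Theorem \ref{rigid}). Away from the minimal models, rigidity was conjectured in \cite{CMOY}. In view of McRae's recent general theorem for self-contragredient vertex operator superalgebras \cite{Mc}, we claim no novelty for that case. The minimal central charges are not of that kind.

\section{The rings $\mathcal F_t$ and $\mathcal Rep(\mathfrak{osp}(1|2))$}

Let $\mathbb N=\{0,1,\dots\}$. The sign $\equiv$ between integers means congruence modulo $2$, unless another modulus is given. For positive integers $a,a'$ put
$$\langle a,a'\rangle=\{|a-a'|+1,\ |a-a'|+3,\ \dots,\ a+a'-1\}.$$
The relation $a''\in\langle a,a'\rangle$ is symmetric in $a,a',a''$. Define polynomials by $\chi_r(y+y^{-1})=(y^r-y^{-r})/(y-y^{-1})$ and $\psi_m(y+y^{-1})=y^m+y^{-m}$. Then $\chi_a\chi_{a'}=\sum_{i\in\langle a,a'\rangle}\chi_i$, and
\begin{equation}\label{cheb}
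\chi_r\psi_m=\chi_{r+m}+\chi_{r-m},\qquad
\chi_{a+nq}=\chi_a\cdot\chi_{n+1}(\psi_q)+\chi_{q-a}\cdot\chi_n(\psi_q).
\end{equation}

Let $\Lambda=\{(r,s)\in\mathbb Z^2:r\equiv s\}$, and let $\Lambda^+$ be its subset with $r,s>0$. For $t\in\mathbb Q^\times$ let $\omega=(q,p)$, $q>0$, generate the group $\{(r,s)\in\Lambda:s=rt\}$, and put $e=(p+q)/2$. If $q$ is even then $e$ is odd, since $\omega/2\notin\Lambda$. Let $\mathcal F_t$ be the subring of
$$\mathbb Z[\eta,X,Y,Z]\big/\big(\eta^2-1,\ Z-\psi_q(X),\ Z-\eta^e\psi_{|p|}(Y)\big)$$
fixed by $(X,Y,Z)\mapsto(-X,-Y,(-1)^qZ)$. The element $\eta$ will record parity. A {\em label} is a triple $(a,b,n)$ with
$$1\le a\le q,\qquad 1\le b\le|p|,\qquad n\in\mathbb N,\qquad a+b+nq\equiv0.$$
The elements $\chi_{a,b,n}=\chi_a(X)\chi_b(Y)\chi_{n+1}(Z)$, indexed by labels, form a $\mathbb Z[\eta]$--basis of $\mathcal F_t$. For $t=\pm1$ they are the $\chi_{2m+1}(Z)$. On setting $\eta=1$, these multiply like the irreducible $\mathfrak{osp}(1|2)$--modules of dimension $2m+1$.

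Given labels $(a,b,n)$ and $(a',b',n')$, let $\Gamma$ be the set of labels $(i,j,k)$ with
$$i\in\langle a,a'\rangle,\qquad j\in\langle b,b'\rangle,\qquad k+1\in\langle n+1,n'+1\rangle.$$
Put $\tau_i=\chi_i(X)+\chi_{2q-i}(X)$ if $q<2q-i<a+a'$, and $\tau_i=\chi_i(X)$ otherwise. Define $\sigma_j$ in the same way from $Y,|p|,b,b'$. Then
\begin{equation}\label{product}
\chi_{a,b,n}\,\chi_{a',b',n'}=\sum_{(i,j,k)\in\Gamma}\tau_i\,\sigma_j\,\chi_{k+1}(Z).
\end{equation}
The right side is expanded in the basis by means of
\begin{equation}\label{fold}
\chi_{2q-i}(X)=\chi_i(X)+Z\chi_{q-i}(X),\qquad
\chi_{2|p|-j}(Y)=\chi_j(Y)+\eta^eZ\chi_{|p|-j}(Y).
\end{equation}

\begin{lemma}\label{symm}
Take three labels and $\delta\in\{0,1\}$. Suppose that $\eta^\delta$ times each of the three basis elements occurs in the product of the other two. Then $\delta=0$, and each label lies in the set $\Gamma$ of the other two.
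\end{lemma}
\pf The term $Z\chi_{q-i}(X)$ arises only when $q-i<a+a'-q\le\min(a,a')$. So it can account only for a label whose first entry is strictly the smallest of the three. The same holds for $Y$ and the second entries. At least one of the three labels has neither property, and it must come from a term $\chi_{i,j,k}$ with $(i,j,k)\in\Gamma$. This conclusion is symmetric in the three labels. \epf

\section{The Neveu--Schwarz superalgebra and its degenerate modules}

The Lie superalgebra $\ns$ has even generators $L_m$ $(m\in\mathbb Z)$, odd generators $G_k$ $(k\in\mathbb Z+\frac12)$ and a central element $C$, with
\begin{gather*}
[L_m,L_n]=(m-n)L_{m+n}+\tfrac{C}{12}(m^3-m)\delta_{m+n,0},\qquad [L_m,G_k]=(\tfrac m2-k)G_{m+k},\\
[G_k,G_l]=2L_{k+l}+\tfrac C3(k^2-\tfrac14)\delta_{k+l,0}.
\end{gather*}
Let $\ns_-$ be spanned by the negative modes, and let $\mathfrak n\subset\ns_-$ be the ideal spanned by the modes of index $\le-\frac32$. Put $B=U(\mathfrak n)=\bigoplus_d B_d$, where $L_{-d}$ and $G_{-d}$ have degree $d$.

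Fix $t\in\mathbb C^\times$ (the parameter of \cite{M1} is $-t$) and put
$$c=\tfrac{15}2-3(t+t^{-1}),\quad h(\lambda)=\frac{\lambda^2-(t-1)^2}{8t},\quad \lambda_{r,s}=rt-s,\quad h_{r,s}=h(\lambda_{r,s}).$$
We write $M(h)$ and $L(h)$ for the Verma module and the irreducible module of central charge $c$ with an even lowest weight vector $v$ of weight $h$. Parity reversal is denoted by $\Pi$. The weights $h_{r,s}$, $(r,s)\in\Lambda^+$, and their irreducible modules are called {\em degenerate}. The following is due to \cite{As,IK2}; see also \cite[Section 2.1]{CMOY}.

\begin{proposition}\label{verma}
\begin{itemize}
\item[(a)] $M(h)$ is reducible exactly when $h$ is degenerate. For $(r,s)\in\Lambda^+$ the module $M(h_{r,s})$ has a singular vector $S_{r,s}v$ of level $rs/2$, where $S_{r,s}\in G_{-1/2}^{rs}+\mathfrak nU(\ns_-)$ has coefficients in $\mathbb C[t^{\pm1}]$. It generates a Verma module of lowest weight $h_{r,-s}$.
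\item[(b)] Every submodule of $M(h)$ is a sum of Verma submodules. These arise by iterating (a), and there is at most one of each lowest weight. For rational $t$ and $h=h_{r,s}$, they form a chain if $q\mid r$ or $p\mid s$. Otherwise they lie in layers of two (one at an end), each containing the whole next layer.
\end{itemize}
\end{proposition}

For $u=(r,s)\in\Lambda$ we normalize the parity by $M_u=\Pi^{(r+s)/2-1}M(h_{r,s})$. Then
\begin{equation}\label{period}
M_{-u}=M_u,\qquad M_{u+\omega}=\Pi^eM_u\quad(t\in\mathbb Q),
\end{equation}
and the embedding $M_{r,-s}\subset M_{r,s}$ is even for $(r,s)\in\Lambda^+$. Put $K_{r,s}=M_{r,s}/M_{r,-s}$. By (a), the vectors $G_{-1/2}^iv$, $0\le i<rs$, generate $K_{r,s}$ over $B$. Comparing characters shows that they are a $B$--basis.

Let $t$ be rational. If $0<r<q$ and $0<s<p$, the irreducible quotient $\LL_u$ of $M_u$ and its parity reversal are called {\em minimal}. Such modules exist only for $p,q\ge2$. Up to $\Pi$, the other degenerate irreducible modules correspond bijectively to labels:
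$$\LL_{a,b,n}=\text{the irreducible quotient of }
\begin{cases}M_{nq+a,\,b}&\text{if }t<0,\\ M_{(n+2)q-a,\,b}&\text{if }t>0.\end{cases}$$
To see this, use (\ref{period}) to move $s$ into $[1,|p|]$.

\begin{lemma}\label{factors}
The non-minimal composition factors of $K_{a+nq,b}$ are $\LL_{a,b,n}$ and, if $a<q$ and $n>0$, $\LL_{q-a,b,n-1}$. Each occurs once.
\end{lemma}
\pf By Proposition \ref{verma}, at most one proper Verma submodule of $M_{a+nq,b}$ is not contained in $M_{a+nq,-b}$, and there is none if $a=q$. Let $a<q$. For $t<0$ it exists when $n>0$, and comes from the pair $(a,b-np)$. By (\ref{period}) it is $M_{nq-a,b}$. For $t>0$ it exists unless $(n,b)=(0,p)$, and comes from the pair $(q-a,(n+1)p-b)$. It is $M_{(n+2)q-a,b}$. Finally, for $t>0$ and $n=0$, the top of $M_{a,b}$ is minimal if $b<p$, and $M_{a,p}=M_{2q-a,p}$. \epf

As usual, a non-split extension between two non-isomorphic irreducible modules forces one to occur in the Verma module covering the other. So modules of finite length split into {\em linkage classes}. The class of the top of $\Pi^\delta M_{r,s}$ is contained in the orbit of $(r,s,\delta\bmod2)$ under the sign changes of $r$ and $s$ and translation by $(q,p,e)$. A minimal module has strictly the lowest weight in its class.

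\begin{lemma}\label{domain}
$B$ is a domain.
\end{lemma}
\pf Filter $B$ by $\deg G_k=1$, $\deg L_m=2$. In the associated graded algebra the $L_m$ are central. Filter that algebra by $\deg G_k=2k^2$, $\deg L_m=m^2$. Since $(k+l)^2<2k^2+2l^2$ for $k\neq l$, distinct $G_k$ now anticommute, while $G_k^2=L_{2k}$. By the PBW theorem the result is a skew polynomial ring in the $G_k$ and the $L_m$ with $m$ even. \epf

\section{Intertwining operators and tensor products}

\subsection{Even and odd intertwining operators}

Let $V=K_{1,1}$ be the universal $N=1$ vertex operator superalgebra. Our modules have finite-dimensional generalized $L_0$--eigenspaces, with weights in finitely many sets $h+\frac12\mathbb N$. The irreducible ones are $L(h)$ and $\Pi L(h)$, $h\in\mathbb C$, and they are self-contragredient. Morphisms are even, and intertwining operators may be logarithmic. An odd operator into $W$ is an even operator into $\Pi W$. For $\epsilon\in\mathbb Z/2\mathbb Z$ put
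$$N^\epsilon(h_1,h_2,h_3)=\dim I\binom{L(h_3)}{L(h_1)\ L(h_2)}_\epsilon.$$
We use the standard fact that $I\binom{W_3'}{W_1\,W_2}_\epsilon$ is naturally symmetric in $W_1,W_2,W_3$.

\begin{theorem}[\cite{CMOY}]\label{cmoy}
\begin{itemize}
\item[(a)] The $C_1$--cofinite $V$--modules are the modules of finite length with degenerate composition factors. They form a braided monoidal category $\OO$, in which $W_1\boxtimes W_2$ represents even intertwining operators.
\item[(b)] If $t\notin\mathbb Q$, the $K_{r,s}$ are irreducible. Up to the parities of the summands, $K_{r,s}\boxtimes K_{r',s'}$ is the direct sum of the $K_{r'',s''}$ with $r''\in\langle r,r'\rangle$ and $s''\in\langle s,s'\rangle$.
\end{itemize}
\end{theorem}

Expand $f\in\mathbb C[z,z^{-1},(z-1)^{-1}]$ at infinity as $\sum f_mz^m$, and put $L[f]=\sum f_mL_{m-1}$ and $G[f]=\sum f_mG_{m-1/2}$. Together with $C$ these span a Lie superalgebra $\g\supset\ns$. It acts on the product $\overline W$ of the weight spaces of any module $W$. It also acts on $T=W_1\otimes W_2$, with $C=c$: add the action on $W_1$ given by expanding $f$ at $1$ to the action on $W_2$ given by expanding $f$ at $0$.

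\begin{lemma}\label{maps}
Even intertwining operators of type $\binom{W_3}{W_1\,W_2}$ correspond bijectively to even $\g$--maps $T\to\overline{W_3}$.
\end{lemma}
\pf Evaluation at $1$ identifies intertwining operators $\mathcal Y$ with maps satisfying the Jacobi identity at that point \cite[Proposition 4.8]{HLZ}. For the two generators of $V$, this identity is $\g$--linearity. It extends from the generators to $V$ by the following standard argument. The series $\mathcal Y(w_1,\cdot)$ are local with the generating fields, hence with all fields of $V$. Such series form a weak $V$--module under the residue products \cite{Li}. The map $w_1\mapsto\mathcal Y(w_1,\cdot)$ commutes with $\ns$, hence with $V$. Locality and this iterate formula give the Jacobi identity. \epf

\subsection{Two filtrations}

For $d\in\frac12\mathbb Z$, let $\g^d$ consist of the elements involving only modes of index $\le-d$ (and $C$, if $d\le0$). Then $[\g^d,\g^{d'}]\subset\g^{d+d'}$. Put $\mathfrak a=\g^{3/2}$ and $A=U(\mathfrak a)$. The algebra $\mathfrak a$ has the basis $L[f],G[f]$, where $f=z^{-k}$ or $(z-1)^{-k}$ and $k\ge1$.

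{\em The increasing filtration.} Give these basis elements the degrees $k+1$ and $k+\frac12$ respectively. This defines an algebra filtration $A_d$ whose associated graded space has character $\ch_B^2$, where $\ch_B(y)=\sum\dim B_d\,y^d$. This series converges for $|y|<1$.

Grade each $W\in\OO$ by {\em levels} in $\frac12\mathbb N$, shifting the weights by a constant in each coset of $\frac12\mathbb Z$, and let $\ch_W(y)$ be the resulting character. Every $W\in\OO$ is finitely generated over $B$, because the $K_{r,s}$ are. Let $W_1,W_2\in\OO$, and let $T_d\subset T$ be the span of the vectors of total level $\le d$. A basis element of $\mathfrak a$ acts as the corresponding mode of $\mathfrak n$ on the factor at its pole, plus terms raising the level by less. Induction on the level gives
\begin{equation}\label{good}
T_d=\sum_jA_{d-d_j}\,g_j ,
\end{equation}
where the $g_j$ are the tensor products of homogeneous $B$--generators of $W_1$ and $W_2$, and $d_j$ is the level of $g_j$. If the generators are $B$--bases, the $g_j$ are an $A$--basis, by counting dimensions.

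{\em The decreasing filtration.} Let $F^d\subset A$ be spanned by the products $\xi_1\cdots\xi_m$ with $\xi_l\in\g^{d_l}$, $d_l\ge\frac32$ and $\sum d_l\ge d$. Since $\mathfrak a=\mathfrak n+\g^{d}$ for all $d\geq\frac32$, we have $A/F^d=B/B_{\ge d}$. Moreover $\bigcap F^d=0$. Indeed, the PBW symbol of a nonzero element of $A$ involves only a finite-dimensional subspace of $\mathfrak a$. That subspace embeds in $\mathfrak a/\g^N$ for large $N$, so the element survives in the graded algebra $U(\mathfrak a/\g^N)$, where $F^d$ maps into degrees $\ge d$. By Lemma \ref{domain}, $A$ is therefore a domain.

\subsection{The tensor product as a completion}

The next description is a form of the fusion construction of Nahm \cite{Na}.

\begin{proposition}\label{completion}
Let $W_1,W_2\in\OO$ and $W=W_1\boxtimes W_2$. Then $\overline W=\varprojlim T/F^dT$ and $W/\mathfrak nW=T/\mathfrak aT$. There is a $d_0$ such that $\dim T/F^dT$ lies between the total dimensions of the levels $<d-d_0$ and $<d+d_0$ of $W$. Every intertwining operator with inputs $W_1,W_2$ factors through $W$, even if its target is not in $\OO$.
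\end{proposition}
\pf We first claim that $\g^kF^dT\subset F^{d+k-1}T$ for $k\le1$. Apply $\zeta\in\g^k$ to $\xi_1\cdots\xi_mw$ and use induction on $m$, the case $m=0$ being trivial. The term $\xi_1\zeta\xi_2\cdots\xi_mw$ is covered by induction. The commutator $[\zeta,\xi_1]$ lies in $\g^{k+d_1}$. It belongs to $F^{k+d_1}$ if $k+d_1\ge\frac32$, and otherwise induction applies again. Thus $\g$ acts on $\widehat T=\varprojlim T/F^dT$.

The operator $L_0$ preserves $F^dT$, and $F^dT/F^{d+1/2}T$ is an $L_0$--equivariant quotient of $B_d\otimes T/\mathfrak aT$. By (\ref{good}), $T/\mathfrak aT$ is finite-dimensional. Hence $\widehat T$ is the product of finite-dimensional generalized eigenspaces. Their sum $W$ is a $V$--module satisfying the stated bounds.

Since $\mathfrak aT\subset\mathfrak nT+F^dT$ for all $d$, we get $W/\mathfrak nW=T/\mathfrak aT$. So $W$ is $C_1$--cofinite. A $\g$--map $T\to\overline{W_3}$ sends $F^dT$ into levels $\ge d$, and therefore comes from a unique morphism $W\to W_3$. Now apply Lemma \ref{maps}. \epf

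\section{The rank of a module}

For $W\in\OO$ put $\rk W=\lim_{y\to1^-}\ch_W(y)/\ch_B(y)$. For rational vertex operator algebras such limits are the quantum dimensions of \cite{DJX}.

\begin{theorem}\label{rank}
The limit exists and lies in $\mathbb N$. It is additive on exact sequences, and
$$\rk(W_1\boxtimes W_2)=\rk W_1\cdot\rk W_2 .$$
\end{theorem}
\pf Write $f\sim\rho g$ if $\sum f(d)y^d/\sum g(d)y^d\to\rho$ as $y\to1^-$. For $g(d)=\dim A_d$ and for $g(d)=\dim A/F^d$ we have $g(d+d_0)\sim g(d)$ for every fixed $d_0$.

The domain $A$ satisfies both Ore conditions, by the usual growth argument: if $A\alpha\cap A\beta=0$ or $\alpha A\cap\beta A=0$ with $\alpha,\beta\ne0$, then $\dim A_d$ grows exponentially. Let $\mathbb D$ be the skew field of fractions of $A$. Choose $w_1,\dots,w_\rho\in T$ giving a basis of $\mathbb D\otimes_AT$, and choose nonzero $\alpha_j\in A$ with $\alpha_jg_j\in\sum_iAw_i$.

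The $w_i$ are independent over $A$, and right multiplication by $\alpha_j$ is injective on $A$. So (\ref{good}) gives, for a large constant $d_0$,
$$\rho\dim A_{d-d_0}\le\dim T_d\le\rho\dim A_{d+d_0}+\sum_j(\dim A_d-\dim A_{d-d_0}).$$
Thus $\ch_{W_1}\ch_{W_2}/\ch_B^2\to\rho$. Taking $W_2=V$ shows that ranks exist and are integers. In general we get $\rho=\rk W_1\cdot\rk W_2$. Additivity is clear.

Now put $g(d)=\dim A/F^d$. If $0\neq\alpha\in A$ has leading term in $B_m$, right multiplication by $\alpha$ embeds $A/F^{d-m}$ in $A/F^d$, by Lemma \ref{domain}. The module $T/\sum Aw_i$ is a quotient of $\bigoplus_jA/A\alpha_j$. Therefore, for large $d_0$,
$$\dim T/F^dT\le\rho\,g(d)+\sum_j\big(g(d)-g(d-d_0)\big).$$
For a lower bound, map $T$ to $\mathbb D\otimes_AT=\mathbb D^{\oplus\rho}$ and multiply on the right by a common right denominator $\beta$ of the coordinates of the $g_j$. This gives an $A$--map $T\to A^{\oplus\rho}$ whose image contains $(A\beta)^{\oplus\rho}$. Hence $\dim T/F^dT\ge\rho\,g(d-d_0)$ for large $d_0$. So $\dim T/F^dT\sim\rho g(d)$, and Proposition \ref{completion} gives $\rk(W_1\boxtimes W_2)=\rho$. \epf

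\begin{corollary}\label{exact}
Let $t$ be rational. Minimal modules have rank $0$, and $\rk\LL_{a,b,n}=ab(n+1)$. Let $\OO_0$ be the subcategory of modules of rank $0$, and let $\TT=\OO/\OO_0$ be the Serre quotient. Then $\TT$ is a braided monoidal category with exact tensor product.
\end{corollary}
Note that $\TT=\OO$ unless $p,q\ge2$.\smallskip

\pf If $p,q\ge2$, the maximal ideal $J\cong\LL_{1,1,0}$ of $V$ is a nonzero left ideal of $B\cong V$. So $\rk V/J=0$. A minimal module $W$ is a $V/J$--module \cite{Ad}, hence a quotient of $(V/J)\boxtimes W$, and has rank $0$. The formula for $\rk\LL_{a,b,n}$ follows by induction from $\rk K_{r,s}=rs$ and Lemma \ref{factors}.

The functor $-\boxtimes W$ is right exact. If $U_1\subset U_2$, counting ranks shows that $U_1\boxtimes W\to U_2\boxtimes W$ has a kernel of rank $0$. Also $\OO_0$ is a tensor ideal. So the monoidal structure descends to $\TT$ and is exact there. \epf

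\section{Projection formulas}

For any two modules put $H(W_1,W_2)=T/\g^{1/2}T$. This is a $\mathbb Z/2\mathbb Z$--graded $\mathbb C[x]$--module with $x=L_0$. It plays the role of $A(W_1)\otimes_{A(V)}W_2(0)$ in \cite{M1}. The $\g$--module $M(h_3)^*$ is coinduced from $\g^0$, so Lemma \ref{maps} gives
\begin{equation}\label{dual}
I\binom{M(h_3)'}{W_1\ W_2}_\epsilon=\big(H(W_1,W_2)_\epsilon/(x-h_3)\big)^*.
\end{equation}
If $W_1,W_2\in\OO$ and $W=W_1\boxtimes W_2$, then $H(W_1,W_2)=W/\ns_-W$ by Proposition \ref{completion}.

For positive integers $r,s$ put
$$D(r,s)=\{(r-1-2i,\ s-1-2j):0\le i<r,\ 0\le j<s\}.$$
For $(r,s)\in\Lambda^+$ and $h=h(\lambda)$ define
$$P^\epsilon_{r,s}(h,x)=\prod_{\substack{0\le i<r,\ 0\le j<s\\ i+j\equiv\epsilon}}\big(x-h(\lambda+\lambda_{r-1-2i,\,s-1-2j})\big).$$
This does not depend on the sign of $\lambda$. The projection formula below goes back to \cite{BSA,IK1}. We include a derivation in order to fix the parities.

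\begin{proposition}\label{projection}
$H(M(h_1),M(h_2))$ is free over $\mathbb C[x]$ on $v_1\otimes v_2$ and $G_{-1/2}v_1\otimes v_2$. If $h_2=h_{r,s}$ with $(r,s)\in\Lambda^+$, the submodule generated by $S_{r,s}v_2$ contributes the ideal $(P^\epsilon_{r,s}(h_1,x))$ to the part of parity $\epsilon$. The same holds with the two factors exchanged.
\end{proposition}
\pf Consider the polar parts of $f$ at $0$ and $1$, including the constant terms. For $L[f]\in\g^0$ they can be prescribed freely and determine $f$. For $G[f]\in\g^0$ this holds after the constant term at $1$ is omitted. By the PBW theorem, $M(h_1)\otimes M(h_2)$ is free over $U(\g^0)/(C-c)$ on the two stated vectors. This proves the first assertion. The last one follows from the symmetry $z\mapsto1-z$.

Let $w\in M(h_2)$ have weight $\Delta$, and let $w_1$ be $v_1$ or $G_{-1/2}v_1$, of weight $\Delta_1$. Applying $L[z^{1-n}]$, $L[z]$ and $G[z^{-k}]$, for $n\ge1$ and $k\ge0$, we find in $H$:
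\begin{align*}
w_1\otimes L_{-n}w&=(\Delta+n\Delta_1-x)\,w_1\otimes w,\\
v_1\otimes G_{-k-1/2}w&=-G_{-1/2}v_1\otimes w,\\
G_{-1/2}v_1\otimes G_{-k-1/2}w&=(x-\Delta-(2k+1)h_1)\,v_1\otimes w.
\end{align*}
So the two ideals have generators $P^0,P^1\in\mathbb C[t^{\pm1},h_1,x]$. Only the monomial $G_{-1/2}^{rs}$ contributes to their top degrees in $x$. We may thus take them monic, of degrees $\lceil rs/2\rceil$ and $\lfloor rs/2\rfloor$.

Let $t\notin\mathbb Q$ and $h_1=h_{r',s'}$ with $r'\ge r$, $s'\ge s$. Theorem \ref{cmoy}(b) and (\ref{dual}) supply $rs$ distinct roots of $P^0P^1$. By Zariski density, $P^0P^1=P^0_{r,s}P^1_{r,s}$ identically in $t,\lambda,x$, where $h_1=h(\lambda)$. The factor indexed by $(i,j)$ therefore divides $P^{\epsilon(i,j)}$ for some $\epsilon(i,j)$ independent of $t$ and $\lambda$. The symmetry $\lambda\mapsto-\lambda$ gives $\epsilon(i,j)=\epsilon(r-1-i,s-1-j)$.

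Keep $t\notin\mathbb Q$, and use $V=M(h_{1,1})/\Pi M(h_{1,-1})$. The space $H(V,L(h_{r,s}))$ is an even line with $x=h_{r,s}$. For $h_1=h_{1,1}$ the roots are $h_{r-2i,s-2j}$, so $\epsilon(0,0)=0$. Each root with $(i,j)\ne(0,0)$ must also be a root, of the opposite parity, for $h_1=h_{1,-1}$. There it can only have index $(i,j-1)$ or $(r-i,s-1-j)$. Hence $\epsilon(i,j)$ equals $1+\epsilon(i,j-1)$ or $1+\epsilon(i-1,j)$. By induction $\epsilon(i,j)\equiv i+j$. \epf

\begin{theorem}\label{criterion}
Let $c,h_1,h_2,h_3\in\mathbb C$ be arbitrary.
\begin{itemize}
\item[(a)] $H(L(h_1),L(h_2))_\epsilon=\mathbb C[x]/\mathcal I^\epsilon$. The ideal $\mathcal I^\epsilon$ is generated by the $P^\epsilon_{r,s}(h_2,x)$ with $h_{r,s}=h_1$ and the $P^\epsilon_{r,s}(h_1,x)$ with $h_{r,s}=h_2$, where $(r,s)\in\Lambda^+$.
\item[(b)] $N^\epsilon(h_1,h_2,h_3)\le1$. Equality holds if and only if $P^\epsilon_{r,s}(h_l,h_m)=0$ whenever $\{k,l,m\}=\{1,2,3\}$, $(r,s)\in\Lambda^+$ and $h_k=h_{r,s}$.
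\end{itemize}
For each weight it suffices to use the one or two pairs $(r,s)$ whose singular vectors generate the maximal submodule.
\end{theorem}
\pf Part (a) follows from Propositions \ref{verma} and \ref{projection}. By (\ref{dual}), the space $I\binom{M(h_3)'}{M(h_1)\,M(h_2)}_\epsilon$ is one-dimensional. Regard its generator as a trilinear form on the three Verma modules. It comes from the irreducible quotients exactly when it vanishes on the maximal submodule in each slot. For the first two slots, Proposition \ref{projection} turns this into the stated condition. The third slot follows by symmetry. \epf

\begin{corollary}\label{box}
Let $t$ be rational, $u\in\Lambda^+$ and $u_2,u_3\in\Lambda$. There is a nonzero operator of parity $\delta$ and type $\binom{M_{u_3}'}{K_u\ M_{u_2}}$ if and only if $u_2\pm u_3\in D(u)+\kappa\omega$ for some sign and some $\kappa\in\mathbb Z$ with $\kappa e\equiv\delta$. For $t\notin\mathbb Q$ the same holds with $\kappa=0$, so no $\Pi$ occurs in Theorem \ref{cmoy}(b).
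\end{corollary}
\pf The factor of index $(i,j)$ vanishes exactly when $u_2\pm u_3=\pm(r-1-2i,s-1-2j)+\kappa\omega$, where $u=(r,s)$. Negation preserves $D(u)$ and the parity of $i+j$. Adding the two coordinates shows that $i+j$ is congruent to $\kappa e$ plus the parities of the three lowest weight vectors. \epf

\section{Fusion ring and fusion rules}

\begin{theorem}\label{ring}
For every $t\in\mathbb Q^\times$, the Grothendieck ring of $\TT$ is isomorphic to $\mathcal F_t$, with
$$[\Pi V]\mapsto\eta,\qquad[K_{r,s}]\mapsto\chi_r(X)\chi_s(Y),\qquad[\LL_{a,b,n}]\mapsto\chi_{a,b,n}.$$
\end{theorem}
\pf Let $T=K_{r,s}\otimes K_{r',s'}$, with $t$ arbitrary for the moment. By (\ref{good}), $T$ is free over $A$ on the vectors $G^i_{-1/2}v\otimes G^j_{-1/2}v'$ with $i<rs$ and $j<r's'$. So $F^dT/F^{d+1/2}T=B_d\otimes T/\mathfrak aT$. Hence the character of $K_{r,s}\boxtimes K_{r',s'}$, with parity, is that of $B\otimes T/\mathfrak aT$.

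Reduction to this basis requires no division, because $S_{r,s}$ is monic in $G_{-1/2}$. So the characteristic polynomials of $L_0$ on the even and odd parts of $T/\mathfrak aT$ have coefficients in $\mathbb C[t^{\pm1}]$. For irrational $t$ they are given by Theorem \ref{cmoy}(b) and Corollary \ref{box}. Characters determine composition factors, so for all $t$
$$[K_{r,s}\boxtimes K_{r',s'}]=\sum_{r''\in\langle r,r'\rangle}\ \sum_{s''\in\langle s,s'\rangle}[K_{r'',s''}].$$

By Corollary \ref{exact}, $K_0(\TT)$ is a ring. We obtain a homomorphism to it from the even part of $\mathbb Z[\eta,X,Y]/(\eta^2-1)$, sending $\chi_r(X)\chi_s(Y)$ to $[K_{r,s}]$. In terms of characters this is $\chi_r(X)\chi_s(Y)\mapsto[M_{r,s}]-[M_{r,-s}]$, which is valid for all $(r,s)\in\Lambda$. If $r+q\equiv s$, then (\ref{cheb}) and (\ref{period}) show that it annihilates
$$\chi_r(X)\chi_s(Y)\big(\psi_q(X)-\eta^e\psi_{|p|}(Y)\big).$$
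It therefore factors through $\mathcal F_t$. Comparing (\ref{cheb}) with Lemma \ref{factors}, we see by induction on $n$ that $\chi_{a,b,n}\mapsto[\LL_{a,b,n}]$. So it maps a basis to a basis. \epf

We can now solve the conditions of Theorem \ref{criterion}(b). For minimal indices $u_k=(r_k,s_k)$, put $\mathcal N(u_1,u_2,u_3)=1$ if
$$r_3\in\langle r_1,r_2\rangle,\quad s_3\in\langle s_1,s_2\rangle,\quad r_1+r_2+r_3<2q,\quad s_1+s_2+s_3<2p,$$
and put $\mathcal N(u_1,u_2,u_3)=0$ otherwise.

\begin{theorem}\label{rules}
Consider intertwining operators among three irreducible modules.
\begin{itemize}
\item[(a)] If exactly two of the modules are degenerate, all operators vanish.
\item[(b)] If all three are degenerate, and some but not all are minimal, all operators vanish.
\item[(c)] For rational $t$, the space $I\binom{\LL_{a_3,b_3,n_3}}{\LL_{a_1,b_1,n_1}\ \LL_{a_2,b_2,n_2}}$ is nonzero if and only if
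$$a_3\in\langle a_1,a_2\rangle,\qquad b_3\in\langle b_1,b_2\rangle,\qquad n_3+1\in\langle n_1+1,n_2+1\rangle.$$
It is then one-dimensional and even.
\item[(d)] {\rm(cf.\ \cite{IK1})} For minimal modules, $I\binom{\LL_{u_3}}{\LL_{u_1}\,\LL_{u_2}}$ is the direct sum of an even space of dimension $\mathcal N(u_1,u_2,u_3)$ and a space of parity $e$ and dimension $\mathcal N(u_1,u_2,\omega-u_3)$.
\end{itemize}
\end{theorem}
The remaining cases are already explicit. If at most one module is degenerate, Theorem \ref{criterion}(b) imposes at most two equations for each parity. Three degenerate modules with $t\notin\mathbb Q$ are covered by Theorem \ref{cmoy}(b) and Corollary \ref{box}.\smallskip

\noindent{\em Proof (a), (b):} By symmetry we may choose which module is the target. The target of a nonzero operator with inputs in $\OO$ is, up to $\Pi$, a quotient of their product (Proposition \ref{completion}). So it is degenerate, and it has rank $0$ if one of the inputs does.

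\smallskip\noindent{\em Proof (c):} Suppose there is a nonzero operator of parity $\delta$. Then $\Pi^\delta$ of each module is a quotient of the product of the other two. Theorem \ref{ring} and Lemma \ref{symm} give $\delta=0$ and the three conditions. The dimension is at most one by Theorem \ref{criterion}.

Conversely, assume the conditions. Put $\alpha=a_2-a_3$, $\beta=b_2-b_3$ and $\nu=n_2-n_3$. Then $(\alpha,\beta)\in D(a_1,b_1)$, $|\nu|\le n_1$ and $\nu\equiv n_1$. Let $u_k\in\Lambda^+$ be the index defining $\LL_{a_k,b_k,n_k}$. By symmetry, Theorem \ref{criterion} and Corollary \ref{box}, it suffices to prove the following: for each $u=\pm u_1+\kappa\omega\in\Lambda^+$ there is an $m\equiv\kappa$ with $u_2-u_3-m\omega\in D(u)$.

If $t<0$, then $u=u_1-l\omega=(a_1+(n_1-l)q,\ b_1+l|p|)$ with $0\le l\le n_1$. Choose $m\equiv l$ with $|m|\le l$ and $|\nu-m|\le n_1-l$. Then
$$u_2-u_3-m\omega=(\alpha+(\nu-m)q,\ \beta+m|p|)\in D(u).$$
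If $t>0$, then $u$ lies in $u_1+\mathbb N\omega$ or $u_1^*+\mathbb N\omega$, where $u_1^*=(n_1+2)\omega-u_1=(a_1,(n_1+2)p-b_1)$. Since $D(u)+\omega\subset D(u+\omega)$, it is enough to observe that
$$u_2-u_3=(\nu q-\alpha,\beta)\in D(u_1),\qquad u_2-u_3-\nu\omega=(-\alpha,\beta-\nu p)\in D(u_1^*).$$

\noindent{\em Proof (d):} Fix the parity $\delta$. In Corollary \ref{box} the parity of $\kappa$ is determined by $r_1+r_2+r_3$ if $q$ is odd, and by $\delta$ if $q$ is even. After replacing $u_3$ by $\omega-u_3$ if necessary, we may assume that $\kappa$ is even and $\delta=0$. The condition from $u_1$ is then that one of $u_2-u_3$, $u_2+u_3$, $u_2+u_3-2\omega$ lies in $D(u_1)$. The last two possibilities imply the first. Applying this to $(\omega-u_1,\omega-u_2,u_3)$, the condition from $\omega-u_1$ is $\omega-u_2-u_3\in D(\omega-u_1)$. Together the two conditions say that $\mathcal N(u_1,u_2,u_3)=1$, which is symmetric in the three indices. \epf

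For $t=1$, part (c) and Theorem \ref{ring} are the fusion rules, parities and ring of \cite{M1}. They give the same ring at $t=-1$, that is, at $c=\frac{27}2$.

\section{Multiplicity $2$, rigidity and indecomposable summands}

\subsection{Multiplicity $2$}

Theorems \ref{criterion} and \ref{rules} give the following answer to the question in \cite{M1}.

\begin{corollary}\label{two}
The space $I\binom{L(h_3)}{L(h_1)\,L(h_2)}$ has dimension $2$ exactly in these cases:
\begin{itemize}
\item[(i)] no $h_k$ is degenerate;
\item[(ii)] exactly one weight, say $h_1$, is degenerate, and $P^0_{r,s}(h_2,h_3)=P^1_{r,s}(h_2,h_3)=0$ for all $(r,s)\in\Lambda^+$ with $h_{r,s}=h_1$;
\item[(iii)] $q$ is even, the weights $h_k=h_{u_k}$ are minimal, and $\mathcal N(u_1,u_2,u_3)=\mathcal N(u_1,u_2,\omega-u_3)=1$.
\end{itemize}
\end{corollary}

For example, at $c=\frac32$ case (ii) consists of the triples $(\frac{m^2}2,\frac{k^2}8,\frac{l^2}8)$ with $k,l$ odd and positive and $k+l\le2m$.

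\begin{remark}
{\em The two examples of multiplicity $2$ proposed in \cite[Section 8.1]{M1} are not on this list. The first involves $L(0)$, and $P^1_{1,1}=1$. The second has weights $h_{2,2},h_{2,2},h_{3,1}$ at $t=(\sqrt5-1)/2$, where Theorem \ref{cmoy}(b) already gives multiplicity $1$.}
\end{remark}

\subsection{Indecomposable summands}

From now on $t$ is rational. If $a+a'\le q+1$ and $b+b'\le|p|+1$, the quotients supplied by Theorem \ref{rules}(c) exhaust the class (\ref{product}). So under these conditions
\begin{equation}\label{semisimple}
\LL_{a,b,n}\boxtimes\LL_{a',b',n'}\cong\bigoplus_{(i,j,k)\in\Gamma}\LL_{i,j,k}\qquad\text{in }\TT.
\end{equation}

\begin{theorem}\label{split}
\begin{itemize}
\item[(a)] For any two labels there is a decomposition in $\OO$
$$\LL_{a,b,n}\boxtimes\LL_{a',b',n'}\cong\bigoplus_{(i,j,k)\in\Gamma}Q_{i,j,k},$$
where $Q_{i,j,k}$ has the irreducible top $\LL_{i,j,k}$ and has class $\tau_i\sigma_j\chi_{k+1}(Z)$ in $\mathcal F_t$.
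\item[(b)] If $h_1,h_2$ are degenerate and $h_3$ is minimal, the multiplicity of $\Pi^\epsilon L(h_3)$ in $L(h_1)\boxtimes L(h_2)$ is the order of vanishing at $h_3$ of a generator of the ideal $\mathcal I^\epsilon$ in Theorem \ref{criterion}.
\item[(c)] The product of a minimal module with $\LL_{a,b,n}$ is zero. The product of two minimal modules is semisimple, and is given by Theorem \ref{rules}(d).
\end{itemize}
\end{theorem}
\noindent{\em Proof (c):} The first product has rank $0$, and by Theorem \ref{rules}(b) it has no minimal quotient. On the second product $J$ acts as zero, by the Jacobi identity, and $V/J$ is rational \cite{Ad}.

\smallskip\noindent{\em Proof (b):} Split $W=L(h_1)\boxtimes L(h_2)$ into linkage classes. In the class of $\Pi^\epsilon L(h_3)$ the weight $h_3$ is lowest. The other classes contribute nothing of weight $h_3$ and parity $\epsilon$ to $W/\ns_-W$, since none of their composition factors does. So the multiplicity is the dimension of the generalized $h_3$--eigenspace in $(W/\ns_-W)_\epsilon=\mathbb C[x]/\mathcal I^\epsilon$.

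\smallskip\noindent{\em Proof (a):} Write $W_1,W_2$ for the two factors and $W$ for their product. We first reduce to $\TT$. Suppose $p,q\ge2$, and let $N\in\OO_0$. By (c) and right exactness, $N$ annihilates $J$, $W_1$ and $W_2$ under $\boxtimes$. The map $J\boxtimes W_1\to W_1$ is onto with kernel in $\OO_0$, so $J\boxtimes W\to W$ is an isomorphism. Any extension $0\to N\to E\to W\to0$ is then split by
$$W\cong J\boxtimes W\cong J\boxtimes E\to E.$$
Also $\Hom(W,N)=0$, by Theorem \ref{rules}(b). Hence $\Hom_\OO(W,U)=\Hom_\TT(W,U)$ for all $U$, and decompositions of $W$ lift from $\TT$ to $\OO$. So we work in $\TT$, where the top of $W$ is $\bigoplus_\Gamma\LL_{i,j,k}$ by Theorem \ref{rules}.

{\em Step 1: $n'=0$.} Here $k=n$ throughout $\Gamma$. The element $\tau_i\sigma_j\chi_{k+1}(Z)$ is an integer combination of classes $[K_{r,s}]$ with $r\equiv kq\pm i\pmod{2q}$ and $s\equiv\pm j\pmod{2p}$. So its constituents lie in the orbit of $(kq+i,j,0)$ described in Section 3. Distinct pairs $(i,j)$ give distinct orbits. Indeed, an identification using an even multiple of $(q,p,e)$ forces the pairs to be equal. One using an odd multiple needs $e$ even, and also $q$ even because all the $i$ have the same parity; this is impossible. The linkage decomposition of $W$ now gives the assertion.

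{\em Step 2: $a'\equiv b'$.} By (\ref{semisimple}), $W_2=\LL_{1,1,n'}\boxtimes\LL_{a',b',0}$ and $W_1\boxtimes\LL_{1,1,n'}=\bigoplus_k\LL_{a,b,k}$. Apply Step 1. The case $a\equiv b$ is symmetric.

{\em Step 3: $a+b$ and $a'+b'$ are odd.} Then $q,n,n'$ are odd. If $a\not\equiv a'$, we may assume $a$ is odd. Then $W_1=\LL_{a,1,0}\boxtimes\LL_{1,b,n}$ and $W_2=\LL_{a',1,n'}\boxtimes\LL_{1,b',0}$. Regrouping gives $W\cong\bigoplus_k\LL_{a',b,k}\boxtimes\LL_{a,b',0}$, and Step 1 applies.

Otherwise $a,a'$ are both even or $b,b'$ are both even. The two cases are treated alike, so assume the first; then $a,a'<q$. Put $E=\LL_{2,1,1}$. By (\ref{semisimple}), $V$ is a summand of $E\boxtimes E$, so $W$ is a summand of $(W_1\boxtimes E)\boxtimes(W_2\boxtimes E)$. Both brackets are semisimple, and Step 2 applies to their summands. By the Krull--Schmidt theorem, $W=\bigoplus_\Gamma Q_{i,j,k}$, where $Q_{i,j,k}$ has top $\LL_{i,j,k}$ and class
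$$\big(\chi_i(X)+\theta_{ijk}\,\chi_{2q-i}(X)\big)\sigma_j\chi_{k+1}(Z),$$
with $\theta_{ijk}\in\{0,1\}$ and $\theta_{qjk}=0$. All $i$ are odd and all $q-i$ are even. Compare the coefficient of $\chi_{q-i}(X)$ with that in (\ref{product}), using (\ref{fold}). By positivity, $\theta_{ijk}=1$ exactly when $\tau_i\neq\chi_i(X)$. \epf

In particular, a product is semisimple in $\TT$ only under the conditions of (\ref{semisimple}).

\subsection{Rigidity}

We use \cite[Theorem 1.1]{EP}: in a Cauchy complete linear braided category with finite-dimensional morphism spaces and $\operatorname{End}(\mathbf 1)=\mathbb C$, an indecomposable object $W$ is rigid if $\mathbf 1$ is a summand of some $U\otimes W$ and $\dim\operatorname{End}(W^{\otimes m})<m!$ for some $m$. The growth condition always holds in $\TT$, because $W^{\boxtimes m}$ has length at most $(\rk W)^m$.

\begin{theorem}\label{rigid}
The category $\TT$ is rigid for every $t\in\mathbb Q^\times$.
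\end{theorem}
\pf By the symmetry of intertwining operators, $-\boxtimes W$ has the right adjoint $[W,U]=(W\boxtimes U')'$. The adjunction descends to $\TT$. There $[W,U]$ is exact in both variables and has rank $\rk W\cdot\rk U$. Put $W^\vee=[W,V]$; in $\TT$ this is isomorphic to $W'$. As in any closed braided category, $W$ is rigid if and only if the canonical map
$$\nu_{W,U}:U\boxtimes W^\vee\to[W,U]$$
is invertible for $U=W$, and then it is invertible for all $U$. Both sides have the same rank, so injectivity or surjectivity suffices. We make two observations.

(1) {\em Rigid objects are closed under subobjects, quotients and extensions.} If $W$ is a quotient of a rigid object $E$, then $\nu_{W,U}$ is a restriction of $\nu_{E,U}$, hence injective. The rest follows from the five lemma.

(2) {\em If $W\ne0$ and $E=W\boxtimes W^\vee$ is rigid, then $W$ is rigid.} The unit of $\TT$ is simple, so evaluation gives a surjection $E\boxtimes W\to W$. By exactness and the rigidity of $E$, the map
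$$E\boxtimes[W,W]\cong[W,E\boxtimes W]\to[W,W]$$
is onto. It factors through $\nu_{W,W}$, via the composition map $W^\vee\boxtimes[W,W]\to W^\vee$. So $\nu_{W,W}$ is onto.

Every $\chi_r(X)\chi_s(Y)$ with $(r,s)\in\Lambda^+$ occurs in a power of $XY$. By (1), it therefore suffices to prove that $K_{2,2}$ is rigid. Replacing $t$ by $t^{-1}$, we may assume $q\le|p|$. By (\ref{semisimple}) and \cite{EP}, $\LL_{a,b,n}$ is rigid when $2a\le q+1$ and $2b\le|p|+1$. For $q\ne2$ this covers the composition factors of $K_{2,2}$. Up to $\Pi$ these are $\LL_{2,2,0}$ if $q\ge3$, $\LL_{1,2,1}$ if $q=1<|p|$, and $\LL_{1,1,0}$, $\LL_{1,1,2}$ if $q=|p|=1$.

Let $q=2$, so that $t$ is an even integer. Then $K_{3,1}$ is rigid, since its factors are $\LL_{1,1,0}$ and $\LL_{1,1,1}$. Next, $K_{1,3}$ is simple in $\TT$, and its square has class $[K_{1,1}]+[K_{1,3}]+[K_{1,5}]$. The product of $\exp(2\pi\sqrt{-1}L_0)$ with the parity operator commutes with $\ns$. On these three modules it acts by $1$, $\exp(2\pi\sqrt{-1}/t)$ and $\exp(6\pi\sqrt{-1}/t)$. The last two values differ from $1$, so $V$ is a summand of the square, and $K_{1,3}$ is rigid by \cite{EP}. Finally, $K_{2,2}$ is simple and self-dual in $\TT$, and its square has class $(1+[K_{3,1}])(1+[K_{1,3}])$. The square is rigid by (1), and $K_{2,2}$ is rigid by (2). \epf

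\section{Open problems}
\begin{itemize}
\item We have found the top and the class of $Q_{i,j,k}$, but not its Loewy layers. Is it determined up to isomorphism by its top and its class?
\item Decompose the product of a degenerate and a non-degenerate irreducible module. Theorem \ref{criterion} gives only its irreducible quotients.
\item Extend Theorem \ref{criterion} and Corollary \ref{two} to Ramond twisted modules, which are not considered here.
\end{itemize}

\end{document}
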